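\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\GL}{GL}
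\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Sec}{Sec}

\begin{document}
\title[Polarized Coble surfaces and nodal Enriques surfaces]{The rationality problem for the moduli spaces of polarized Coble surfaces and of polarized nodal Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli spaces of polarized Coble surfaces fall into 87 types. We prove that 71 of them are rational and that 10 are not unirational, and we determine which ones are uniruled. We also determine all unirational moduli spaces of numerically polarized nodal Enriques surfaces.
\end{abstract}
\maketitle

\section{Introduction}

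We ask for which polarizations the moduli spaces of complex Coble surfaces and of nodal Enriques surfaces are rational. Here a Coble surface is the blow-up of the plane at the ten nodes of an irreducible sextic, and a nodal Enriques surface is one which carries a $(-2)$-curve. Dolgachev and Kond\=o \cite{DK} proved that the two moduli spaces of unpolarized surfaces, both of dimension 9, are rational. A polarization defines a finite cover of one of these spaces. The cover is governed by a finite reflection group, the stabilizer of the polarization, whose Dynkin type we denote by $R$.

For Coble surfaces there are 87 types, and we prove the following (Theorem \ref{main1}).
\begin{center}\small
\begin{tabular}{l|c|l}
type $R$ & number & moduli space\\ \hline
$kA_1$ $(0\le k\le 5)$, \ $A_2+kA_1$ $(0\le k\le 2)$ & 9 & Kodaira dimension $\ge 0$\\
$A_3$ & 1 & uniruled, not unirational\\
$2A_2$ & 1 & uniruled\\
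$2A_2+R'$, \ $R'=A_1,\,2A_1,\,A_2,\,A_2+A_1,\,A_3$ & 5 & unirational\\
all other types & 71 & rational
\end{tabular}
\end{center}
Thus the rationality problem is solved for 81 types, including all those with at most one component $A_2$. We do not decide rationality for the other six types, nor unirationality for $2A_2$.

For nodal Enriques surfaces the moduli space is unirational if and only if $R$ is different from $kA_1$, $A_2$ and $A_2+A_1$. In these cases its Kodaira dimension is non-negative (Theorem \ref{main2}). We prove rationality for part of the unirational spaces.

To prove rationality we contract some exceptional curves of a Coble surface. The sextic becomes a nodal rational curve, and we recover the surface from this curve by linear conditions. Coble's correspondence between rational sextics and quartic symmetroids \cite{C1} reduces the nodal Enriques case to the Coble case. The types near the border require more. There we use Kummer varieties of plane quartics, Borcherds products, and curves of genus 4 with level two structure. The last step adapts the comparison of lattices used in \cite{DK}. The link between symmetroids and theta functions of genus 3 goes back to Schottky and Coble (see \cite{C2}).

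The closest earlier work concerns general Enriques surfaces. Gritsenko and Hulek \cite{GH} showed that their polarized moduli spaces form finitely many birational classes, and studied them by means of modular forms. Dutour Sikiri\'c and Hulek \cite{DH} found the 87 groups which occur; the same finite groups occur for Coble surfaces. Casnati \cite{Cas} proved rationality in degree 4, and Ciliberto, Dedieu, Galati and Knutsen \cite{CDGK} found many unirational and uniruled cases. These results do not apply to the 9-dimensional families considered here.

\section{Preliminaries}

Root lattices are negative definite, and $\bbE=U\oplus E_8$. The space $A=\bbE/2\bbE$ has the quadratic form $q(x)=x^2/2 \bmod 2$. Let $\Sigma$ be the set of 496 vectors with $q=1$, and let $\sigma_t(x)=x+(x\cdot t)t$ be the transvection in $t\in\Sigma$. By Witt's theorem, the group generated by the transvections in linearly independent vectors is determined up to conjugacy by their intersection graph. The same holds in a symplectic space over $\bbF_2$.

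For a partition $\mu=(\mu_1\ge\mu_2\ge\cdots)$ of $|\mu|$ we put $\frakS_\mu=\prod\frakS_{\mu_i}$ and $R(\mu)=\sum A_{\mu_i-1}$. The sign $\sim$ denotes birational equivalence, and all quotients are taken birationally. We write $V_d$ for the space of binary forms of degree $d$. Recall that $\bbP(V_6)/\PGL_2$ is rational, and that so is the quotient by a linear action of a finite abelian group.

Let a group $G$ act on a variety $X$. A \emph{tower} over $X$ is a composition of equivariant birational maps and of products of Grassmann bundles of linearized vector bundles, where $G$ may permute the factors. If the action on $X$ is generically free and $X'\to X$ is a tower, then $X'/G\sim X/G\times\bbP^m$. This is the no-name lemma: at each step the generic fiber is a Weil restriction of Grassmannians. We also use that a Severi--Brauer variety is birational to the product of a projective space and the minimal variety in its Brauer class.

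\begin{lemma}\label{tower}
Let $k=|\nu|\le 6$, $G=\PGL_2\times\frakS_\nu$ and $\bbP^2=\bbP(V_2)$. Let $X\to X_0\to(\bbP^2)^k$ be towers with $\dim X=12$. If $k<3$, assume that $G$ acts generically freely on $X_0$ and that $\dim X_0\le 2k+6$. Then $X/G$ is rational.
\end{lemma}

\begin{proof}
If $k<3$, we may replace $X$ by $X_0\times(\bbP^2)^{3-k}\times\bbP^m$. So let $k\ge3$. Then $G$ acts generically freely on $(\bbP^2)^k$, and we may assume that $k=6$ and $X=(\bbP^2)^6$.

Now $X/G$ is the quotient of $X\times\{\text{dual conics}\}$ by $\PGL_3\times\frakS_\nu$. This group acts generically freely on $X$. The space of dual conics descends to a Severi--Brauer variety in the class of the dual plane. Hence we may replace it by the 5-dimensional variety of lines with three ordered points. The stabilizer of such a figure consists of the translations and homotheties of an affine plane. So $X/G\sim\bbP(E\oplus E)/\frakS_\nu$, where $E$ is the standard representation of $\frakS_6$. Finally, $\bbP(E\oplus E)$ is a tower over $\bbP(E)$, and $\bbP(E)/\frakS_\nu$ is a weighted projective space.
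\end{proof}

The \emph{Jacobian cubic} of a general net of conics is the locus of vertices of its singular members. It also consists of the points $x$ which have a point $x'$ conjugate to $x$ for all conics of the net. The map $x\mapsto x'$ is a translation of order two, and every smooth cubic with such a translation arises in this way \cite[Chapter 3]{D}. Let $\calB_\nu$ be the moduli space of nets with effective divisors of degrees $\nu_1,\ldots,\nu_l$ on the Jacobian cubic. For $l\ge1$ a general such figure has no automorphisms. Thus the plane descends to a Severi--Brauer surface over $\bbC(\calB_\nu)$. Let $\omega$ be its Brauer class.

\begin{lemma}\label{nets}
Assume that $1\le l\le5$, and that either some $\nu_i$ is prime to $3$ or $\nu=(3)$. Then every Severi--Brauer variety over $\bbC(\calB_\nu)$ of class $\pm\omega$ has rational total space.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Jacobian cubic, and suppose that $d=\nu_i$ is prime to 3. Then $\omega=0$, and we must show that $\calB_\nu$ is rational. A map of the form $x\mapsto\calO_\Gamma(m)(\pm x)$ identifies $\Gamma$ with $\Pic^d\Gamma$. The point $x$ so obtained identifies the other varieties $\Pic^{\nu_j}\Gamma$ with $\Gamma$. The Abel--Jacobi maps then form a tower, since twisting by the fiber of $\calO(1)$ at $x$ makes their bundles $\PGL_3$-linearized. So we may assume that $\nu=(1^l)$.

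Let $l\ge2$. Normalize the conics with the first two vertices to be $x^2-z^2$ and $y^2-z^2$. Their stabilizer is the group of sign changes. The net is a point of $\bbP\langle z^2,xy,yz,zx\rangle$, and its Jacobian runs through the linear system
$$\langle xyz,\ z(x^2+y^2),\ x(y^2+z^2),\ y(z^2+x^2)\rangle .$$
Each further point imposes one linear condition. We obtain $\bbP^3$ if $l=2$, and a tower over $(\bbP^2)^{l-2}$ if $3\le l\le5$. The quotient by the sign changes is rational. For $l=1$, the surface $\calB_\nu$ is dominated by $\calB_{(1,1)}$, so it is rational.

For $\nu=(3)$ the net is determined by the three pairs $(x_i,x_i')$, which are arbitrary. It suffices to add a point or a line of the plane to these data. Together with $\{x_1,x_2,x_3\}$ it has stabilizer $\frakS_3$. The points $x_i'$ range birationally over a linear representation of $\frakS_3$ which contains the reflection representation. Hence the quotient is rational.
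\end{proof}

\section{The moduli spaces of polarized surfaces}

First we consider Coble surfaces. Let $\calC$ be the moduli space of rational sextics with ten ordered nodes. For the corresponding surface $S$, let $e_0,\ldots,e_{10}$ be the usual basis of $\Pic(S)$. The roots
$$\alpha_0=e_0-e_1-e_2-e_3,\qquad \alpha_i=e_i-e_{i+1}\quad(1\le i\le 9)$$
form a basis of $K_S^\perp\cong\bbE$ with diagram $T_{2,3,7}$. Their Weyl group $W$ acts on $\calC$ by changing the blow-down structure.

The K3 double cover of a very general $S$ has transcendental lattice $L(2)$, where $L=\langle1\rangle\oplus\bbE$. If $L_{ev}$ is the even sublattice of $L$, the discriminant forms identify $A$ with $L_{ev}/2L$. Let $\calD$ be a component of the period domain of $L$. For $G\subset\Or(A)$, let $\Gamma_G$ be the preimage of $G$ in $\Or^+(L)$. By the Torelli theorem, $\calC$ is irreducible, $W$ acts on it through a faithful action of $\Or(A)$, and
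\begin{equation}\label{period}
\calC/G\sim\Gamma_G\backslash\calD
\end{equation}
(see \cite[\S3]{DK}, \cite{CaD}, \cite{DK2}).

Let $H$ be a nef and big class on $S$. The moduli space of polarized surfaces $(S,H)$ is birationally the quotient of $\calC$ by the stabilizer of $H$ in $W$. The projection of $H$ to $\bbE$ has positive norm. So this stabilizer is conjugate to the finite group $W_J$ generated by a subdiagram $J$ of $T_{2,3,7}$. By Witt's theorem, $\calC/W_J$ depends only on the type $R$ of $J$. We denote it by $\calC_R$. If $R$ is a subdiagram of $R'$, then $\calC_R$ dominates $\calC_{R'}$.

\begin{lemma}\label{types}
Put $D_3=A_3$, $E_4=A_4$, $E_5=D_5$. There are $87$ types $R$. They are listed, with repetitions, as follows:
\begin{itemize}
\item[(a)] $E_n+R(\nu)$, where $4\le n\le8$ and $|\nu|=10-n$;
\item[(b)] $D_n+R(\nu)$, where $3\le n\le 9$ and $|\nu|=9-n$;
\item[(c)] $R(\mu)$, where $|\mu|=10$;
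\item[(d)] $R(\mu)+A_1$, where $\mu$ is one of $(9,1)$, $(7,3)$, $(7,2,1)$, $(6,3,1)$, $(5,3,2)$, $(4,3,3)$, $(4,3,2,1)$, $(3,3,3,1)$, $(3,3,2,2)$, $(3,2,2,2,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $J$ contains $\alpha_0,\alpha_2,\alpha_3$, we are in case (a) or (b). Otherwise $J$ lies in $A_9$, $A_8+A_1$ or $A_6+A_2+A_1$. Then $R$ is as in (c), or $R=R(\mu)+A_1$ with $\mu$ refining $(9,1)$ or $(7,3)$. If $\mu$ has two parts equal to 1, the latter type occurs in (c). The partitions $(5,4,1)$ and $(5,2,2,1)$ give types in (a), and ten partitions remain. There are 42 types in (c), and then 21, 14 and 10 further types in (a), (b) and (d).
\end{proof}

Next we consider nodal Enriques surfaces. We recall the following facts from \cite{Cos}, \cite{CD}, \cite{A}, \cite{DK2}. A general web of quadrics in $\bbP^3$ contains ten quadrics of rank two. They are the nodes of its discriminant surface, the \emph{symmetroid}. Let $\calN$ be the moduli space of webs with an order of these nodes. A general point of $\calN$ is determined by the ten nodes, as points of $\bbP^3$.

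The resolution $X$ of a very general symmetroid is the K3 cover of a very general nodal Enriques surface $S$. The group $\Pic(X)$ is generated by the plane class $h$, the exceptional curves $\Theta_i$, and $\frac12(3h-\sum\Theta_i)$. The Enriques involution $\varepsilon$ acts on it as the reflection in $\delta=2h-\sum\Theta_i$. The classes
$$\beta_0=h-\Theta_1-\Theta_2-\Theta_3-\Theta_4,\qquad\beta_i=\Theta_i-\Theta_{i+1}\quad(1\le i\le9)$$
are pull-backs of roots of $\Num(S)$ with diagram $T_{2,4,6}$. Their Weyl group $W'$ is the stabilizer of the nef cone of $S$, and every nef and big class is $W'$-equivalent to one which is non-negative on all $\beta_i$.

The variety $\calN$ is the moduli space of nodal surfaces with a marking of $\Num(S)$ which respects the nef cone. The group $W'$ acts on it through its quotient $\Sp_8(\bbF_2)$, and $\beta_0$ acts by the cubic Cremona transformation centered at the first four nodes. Thus the moduli space of numerically polarized nodal surfaces $(S,H)$ is birationally $\calN/W'_J$, where $J$ is a subdiagram of $T_{2,4,6}$ of finite type.

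Let $r\in\Sigma$ be the class of $10e_0-3\sum_{i\ge1}e_i$. Its stabilizer in $\Or(A)$ is $\Sp(r^\perp/r)\times\langle\sigma_r\rangle$. The next statement is essentially due to Coble.

\begin{proposition}\label{coble}
There is an $\Sp_8(\bbF_2)$-equivariant birational isomorphism $\calN\sim\calC/\langle\sigma_r\rangle$.
\end{proposition}

\begin{proof}
A rational sextic $C$ is the projection of the normal sextic in $\bbP(V_6^*)$ from a 3-space. By the inclusion $V_6^*\subset\Sym^2V_3^*$, this 3-space is a web of quadrics. Its quadrics of rank two lie on the secant lines which give the nodes of $C$. By the theorem of Reye and Coble \cite{C1}, \cite{C2}, the resulting map $\Phi:\calC\dashrightarrow\calN$ is dominant of degree 2.

The normalization of $C$ gives an exact sequence
$$0\to V_6/H^0(\calO_C(1))\to\bbC^{10}\to H^1(\calO_C(1))=H^0(\calO_{\bbP^2}(2))^*\to0 .$$
It shows that the nodes of the symmetroid are Gale dual to the Veronese images in $\bbP^5$ of the nodes of $C$. Gale duality sends $(1_4\,|\,M)$ to $(M^t\,|\,1_6)$. Inverting the entries of $M$ is the standard Cremona transformation on both sides. On the Veronese surface it is given by the square of the linear system $|5e_0-2(e_5+\cdots+e_{10})|$. Hence $\Phi$ is equivariant for the homomorphism $W'\to W$ defined by
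$$\beta_0\mapsto e_5+\cdots+e_{10}-2e_0,\qquad\beta_i\mapsto\alpha_i\quad(i\ge1).$$

These roots span $r^\perp$ modulo 2. So the image of $W'$ in $\Or(A)$ fixes $r$ and maps onto $\Sp(r^\perp/r)=\Sp_8(\bbF_2)$. It is not perfect, since transvections have non-zero Dickson invariant. Therefore it contains $\sigma_r$. An element mapping to $\sigma_r$ acts trivially on $\calN$, so $\sigma_r$ is the deck transformation of $\Phi$.
\end{proof}

Since $r=\alpha_1+\alpha_3+\cdots+\alpha_9$ in $A$, we get in particular
\begin{equation}\label{young}
\calN/\frakS_\mu\sim\calC_{R(\mu)+A_1}\quad\text{if $\mu$ refines $(9,1)$ or $(7,3)$.}
\end{equation}

\section{Nodal rational curves}

We shall often use that a generically injective rational map between irreducible varieties of the same dimension is birational.

\begin{proposition}\label{typeE}
The space $\calC_R$ is rational for all types in Lemma \ref{types}(a).
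\end{proposition}

\begin{proof}
Put $g=10-n$ and contract $e_{n+1},\ldots,e_{10}$. Then $\calC_R$ parametrizes del Pezzo surfaces $Y$ of degree $g-1$ with a rational curve $C\in|-2K_Y|$ whose $g$ nodes are partitioned according to $\nu$. We have $\omega_C=-K_Y|_C$. The curve $C$ is given by $g$ pairs of points of $\bbP^1$, that is, by a point of $\bbP(V_2)^g$. The surface is recovered as follows.

If $g=6$, then $C$ is a quadric section of $Y\subset\bbP^5$, and $Y$ is cut out by the quadrics involved in the linear syzygies of $C$. Counting dimensions, we see also that any six of the ten pairs of points are general. If $g=5$, then $Y$ is given by a pencil in the net $|I_C(2)|$. If $g=4$, it is a point of $|I_C(3)|=\bbP^4$. If $g=3$, then $C$ is a plane quartic $f=0$, and it is the curve $w=0$ on $Y:w^2+aw+f=0$. Here $a\in H^0(\omega_C^2)$, and $(a,f)$ is taken up to $(ca,c^2f)$. In each case we get a 12-dimensional tower over $\bbP(V_2)^g$, and Lemma \ref{tower} applies.

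If $g=2$, then $C$ is the curve $x=0$ on
$$Y:\ y^2=x^3+a_2(s,t)x^2+a_4(s,t)x+s^2t^2b_2(s,t).$$
The equation is unique up to monomial substitutions in $s,t$. Normalize the coefficients of $s^2$ and $t^2$ in $a_2$ to be 1. A subgroup of $(\bbZ/2)^2$ remains, and it acts linearly on the other nine coefficients.
\end{proof}

\begin{proposition}\label{typeD}
The space $\calC_R$ is rational for the types in Lemma \ref{types}(b) with $\nu\ne(1^6),(3,3),(6)$. The space $\calC_{A_3}$ is uniruled but not unirational.
\end{proposition}

\begin{proof}
Put $g=9-n$ and contract $e_{n+2},\ldots,e_{10}$. The class $e_0-e_1$ defines a conic bundle $\pi:Y\to\bbP^1$ with $n$ singular fibers. The space $\calC_R$ parametrizes such bundles with a rational curve $C\in|-2K_Y|$ whose $g$ nodes are partitioned according to $\nu$. The restriction $f:C\to\bbP^1$ of $\pi$ has degree 4.

Put $\calE=(f_*\calO_C/\calO)^*$ and $\calF=\ker(\Sym^2\calE\to f_*\omega_f^2)$. These bundles have ranks 3 and 2, and both have degree $g+3$ \cite{CE}. By adjunction $\calE=\pi_*\omega_\pi(C)$. So $Y$ is a conic bundle in $\bbP(\calE)$, defined by a subbundle $\calO(a)\subset\calF$. Its discriminant has degree $n=2(g+3)-3a$. Hence $a=g-1$ and $\calF/\calO(a)=\calO(4)$. As $g\le6$, it follows that
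$$h^1(\calF(1-g))=0,\qquad h^0(\calF(1-g))=7-g.$$
Thus $Y$ is determined by $(C,f)$ and a point of $\bbP^{6-g}$.

The pair $(C,f)$ is given by a base point free pencil $\Lambda\subset V_4$ and $g$ points of the plane cubic
$$\Gamma_\Lambda=\{u\in\bbP(V_2):\ u\text{ divides a member of }\Lambda\}.$$
This is the Jacobian cubic of the net of conics $\Lambda^\perp\subset V_4^*\subset\Sym^2V_2^*$. Here $V_4^*$ is the space of conics apolar to the invariant dual conic. Conversely, a general net with a general apolar dual conic defines a pencil $\Lambda$ up to $\PGL_2$. In particular the general $\Gamma_\Lambda$ is smooth.

The variety $Z_g$ of pencils with $g$ points of $\Gamma_\Lambda$ is flat over the space of pencils, so it is irreducible of dimension $6+g$. The group $\PGL_2$ acts generically freely on pencils, because the Wronskian of a general pencil is a general sextic. Comparing dimensions, we get
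$$\calC_R\sim Z_g/(\PGL_2\times\frakS_\nu)\times\bbP^{6-g}.$$
For $g\ge1$ the first factor is the bundle of planes of apolar dual conics over $\calB_\nu$, and Lemma \ref{nets} applies. For $g=0$ we have
$$\calC_R\sim(\Gr(2,V_4)\times\bbP(V_6))/\PGL_2\sim\bbP(V_6)/\PGL_2\times\bbP^6 .$$

Finally, $\calC_{A_3}\sim\calB_{(1^6)}\times\bbP^2$. To a point of $\calB_{(1^6)}$ assign the curve $E=\Pic^0\Gamma$, its point of order two, and the six classes $\calO(1)(-3x_1)$ and $x_i-x_1$. This is a dominant map to the family of the varieties $E^6/\pm1$ over the modular curve of $\Gamma_0(2)$. The cusp form of weight 8 defines on this family the form
$$\eta(\tau)^8\eta(2\tau)^8\,d\tau\wedge dz_1\wedge\cdots\wedge dz_6$$
(compare \cite{BF}). It is square integrable, hence holomorphic on a smooth projective model. So $\calC_{A_3}$ is not unirational.
\end{proof}

\begin{proposition}\label{typeA}
The space $\calC_{R(\mu)}$ is rational if $\mu_1\ge6$.
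\end{proposition}

\begin{proof}
Write $\mu=(10-k,\nu)$ with $k\le4$. The secant variety $\Sec$ of the normal sextic is a tower over $\bbP(V_2)$. We have $\calC_{R(\mu)}\sim X/(\PGL_2\times\frakS_\nu)$, where $X$ parametrizes $k$ points of $\Sec$ and a 3-space containing them. For $k\ge2$ we apply Lemma \ref{tower} with $X_0=\Sec^k$. Note that the action on $\Sec^2$ is generically free. Indeed, the stabilizer of two general secants is finite, and each of its non-trivial elements either exchanges the secants or acts non-trivially on them.

Let $k=1$. Then $\Sec$ has a dense orbit, whose stabilizer $G$ is dihedral of order 12. We obtain $\Gr(3,E)/G$, where the rotations act on $E$ with weights $0,\pm1,\pm2,3$. Write $E=E'\oplus E''$, where $E'$ has weights $0,\pm2$. Then $\Gr(3,E)\sim\Hom(E',E'')$. This representation contains the reflection representation of $G$, so the quotient is rational.

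Let $k=0$, so that $X=\Gr(3,V_6)$. The principal embedding $\PGL_2\subset G_2$ gives an invariant quadratic form and an invariant 3-form $\varphi$ on $V_6$. For non-isotropic $v$, the form $\varphi(v,\cdot,\cdot)$ is symplectic on $v^\perp$. The pairs $([v],E)$, with $E\subset v^\perp$ Lagrangian, form an irreducible variety $X'$ of dimension 12. For given $E$ the conditions on $v$ are linear. In a suitable orthonormal basis,
$$\varphi=v_{123}+v_{145}+v_{167}+v_{246}-v_{257}-v_{347}-v_{356},$$
and for $E=\langle v_1,v_2,v_4\rangle$ the only solution is $[v_7]$. Hence $X'\sim X$. The generic fiber of $X'/\PGL_2$ over $\bbP(V_6)/\PGL_2$ is the Lagrangian Grassmannian of a symplectic vector space. It is rational.
\end{proof}

\begin{proposition}\label{webs}
The space $\calN/\frakS_\mu$ is rational for $\mu=(7,3)$, $(7,2,1)$, $(6,3,1)$, $(9,1)$, $(5,3,2)$.
\end{proposition}

\begin{proof}
Let $\Omega=\Sym^2\bbP(V_3)$ be the variety of pairs of planes. It is a tower over $\Gr(2,V_3)$, which is a quadric in the projectivized $\PGL_2$-module $\bigwedge^2V_3$. Each $u\in\bbP(V_2)$ gives the point $uV_1$ of this quadric. Hence every twist of $\Omega$ by a $\PGL_2$-torsor is rational.

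Six general planes, as points of the dual space, lie on a unique twisted cubic. So three pairs of planes reduce the group $\PGL_4$ to $\PGL_2$ and define a point of $\bbP(V_2)^3$. The webs containing them form a tower over $\bbP(V_2)^3$. Lemma \ref{tower} settles the first two cases. In the third case the web is spanned by these three quadrics and a point of $\Omega$. By the first paragraph we may replace $\Omega$ by $\bbP^6$, and the same lemma applies.

Let $\mu=(9,1)$. Normalize the marked quadric to be $xy$, and put $E=\langle z,w\rangle$. Modulo $xy$, the web is the graph of a linear map
$$\Sym^2E\to xE\oplus yE\oplus\bbC x^2\oplus\bbC y^2 .$$
We have $\Hom(\Sym^2E,E)=V_3\oplus V_1$. A unique substitution, adding multiples of $x,y$ to $z,w$, kills the two components $V_1$. After dividing by the scalings of $x$ and $y$, we are left with two copies of the bundle $V_2\otimes\calO(2)$ on $\bbP(V_3)$, modulo $\PGL_2\times\frakS_2$. As $\PGL_2$ acts generically freely on $\Omega$,
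$$\calN/\frakS_\mu\sim\Omega/\PGL_2\times\bbP^6\sim(\Omega\times\bbP(V_6))/\PGL_2\sim\bbP(V_6)/\PGL_2\times\bbP^6 .$$

Let $\mu=(5,3,2)$. Scale the five marked quadrics so that $Q_1+Q_2+Q_3=Q_4+Q_5$, and let $P_i$ be the quadratic plane $\bbC^4/\ker Q_i$. Then $\bbC^4=P_4\oplus P_5$ embeds isometrically in $P=P_1\oplus P_2\oplus P_3$. So $\calN/\frakS_\mu$ is birational to the 9-dimensional variety of orthogonal decompositions $P=P_0\oplus P_4\oplus P_5$, with $P_4,P_5$ unordered, modulo $\Or_2^3\rtimes\frakS_3$.

A general $P_0$ has stabilizer $\pm1$. Its orbit is determined by the three quadratic forms induced on it. Thus these orbits form $\bbP(V_2^{\oplus3})/(\PGL_2\times\frakS_3)$. The choices of $\{P_4,P_5\}$ form the variety of maximal tori of $\mathrm{SO}(P_0^\perp)$. This is rational over any field of characteristic zero \cite{Ch}. We conclude by Lemma \ref{tower}, applied to $\bbP(V_2^{\oplus3})\times\bbP^4$.
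\end{proof}

\section{Kummer varieties of plane quartics}

Let $\calM_g(2)$ be the moduli space of curves of genus $g$ with level two structure. Let $\calK\to\calM_3(2)$ be the family of Kummer varieties $J(C)/\pm1$. The roots $\beta_0,\ldots,\beta_6$ generate $W(E_7)\subset W'$. This group acts on $\calN$ through $\Sp_6(\bbF_2)$, and commutes with the group $\frakS_3$ which permutes the last three nodes.

We use two results on the moduli space $\calR_4$ of \'etale double covers of curves of genus 4 (see also \cite{BS}). The quotient of the del Pezzo surface of degree 6 by the inversion of its torus is the Cayley cubic. By Catanese \cite{Cat}, $\calR_4$ is birationally the space of quadric sections of this cubic modulo its automorphisms. By Recillas \cite{R2}, the Prym map identifies $\calR_4$ birationally with the family of Kummer varieties over $\calM_3$.

\begin{proposition}\label{kummer}
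There is an $\Sp_6(\bbF_2)$-equivariant birational isomorphism $\calN/\frakS_3\sim\calK$.
\end{proposition}

\begin{proof}
Seven nodes of a general symmetroid are general points of $\bbP^3$ \cite{C2}. So $f=2h-\Theta_1-\cdots-\Theta_7$ has no fixed part and defines a double cover $X\to\bbP^2$. The degree of $f$ is even on
$$\langle h,\Theta_1,\ldots,\Theta_{10}\rangle=\langle f\rangle\oplus E_7(2)\oplus\langle\Theta_8,\Theta_9,\Theta_{10}\rangle$$
and odd on the rest of $\Pic(X)$. Hence $\Theta_8,\Theta_9,\Theta_{10}$ are the only contracted curves. Their images are not collinear, because $\delta=f-\Theta_8-\Theta_9-\Theta_{10}$ is anti-invariant under $\varepsilon$, and so is not effective. Thus $X$ is a double cover of the del Pezzo surface $Y$ of degree 6. Its ramification curve is a smooth curve $B\in|3f-\Theta_8-\Theta_9-\Theta_{10}|$.

The involution $\varepsilon$ preserves $\Pic(Y)$, so it commutes with the covering involution and descends to $Y$. It acts on $\Pic(Y)$ as the standard quadratic transformation, so it is conjugate to the inversion. The curve $B$ avoids its fixed points. Hence $T=B/\varepsilon$ is a quadric section of the Cayley cubic. The cover $B\to T$ determines $X$, and it determines $f$ and $\{\Theta_8,\Theta_9,\Theta_{10}\}$ up to $\varepsilon$. Since $\Or(E_7)=W(E_7)$, we obtain
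$$\calN/(\frakS_3\times W(E_7))\sim\calR_4 .$$

The Galois cover $\calN/\frakS_3\to\calR_4$ is defined by the monodromy on $E_7/2E_7^*\cong\bbF_2^6$. It remains to identify this module with $\Prym(B/T)[2]$. The covering involution acts on $E_7(2)$ by $-1$, and $\varepsilon$ acts trivially. So restriction to $B$ is a homomorphism
$$\rho:E_7/2E_7\to J(B)[2]^\varepsilon ,$$
compatible with monodromy. The target contains $\Prym(B/T)[2]$ and the pull-back of $J(T)[2]$, and the two successive quotients have order 2. The only non-zero proper submodule of the source is its radical, of order 2. Therefore the image of $\rho$ lies in $\Prym(B/T)[2]$, and it suffices to show that $\rho\ne0$.

Take the root $\beta=2h-2\Theta_1-\Theta_2-\cdots-\Theta_7$. Then
$$B-\beta=(2h-\Theta_1-\cdots-\Theta_8)+(2h-\Theta_2-\cdots-\Theta_7-\Theta_9-\Theta_{10}).$$
The first summand is the elliptic pencil $f-\Theta_8$, and the second is an elliptic pencil by symmetry. So $B-\beta$ is nef and big, and $H^1(\beta-B)=0$. Also $H^0(\beta)=0$, as $\beta$ is orthogonal to the ample class $B$. Hence $H^0(\beta|_B)=0$ and $\rho(\beta)\neq0$.
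\end{proof}

By \eqref{young}, for a partition $\mu$ of 7 we obtain
\begin{equation}\label{kum}
\calC_{A_2+A_1+R(\mu)}\sim\calK/\frakS_\mu .
\end{equation}

\begin{proposition}\label{higgs}
The space $\calC_R$ is rational for $R=A_2+3A_1$, $A_2+4A_1$, $2A_2+3A_1$, $A_3+A_2+2A_1$, $A_3+2A_2+A_1$.
\end{proposition}

\begin{proof}
Consider the groups $G=W(D_k)\times\frakS_\nu\subset W(D_6)\subset W(E_7)$, where $D_2=2A_1$ and
$$k=2,\ \ \nu=(1^4),\,(2,1,1),\,(3,1),\qquad\text{or}\qquad k=3,\ \ \nu=(2,1),\,(3).$$
Since $\nu$ has an odd part, their simple roots are independent in $E_7/2E_7^*$. By \eqref{kum} and Witt's theorem, the five spaces are the quotients $\calK/G$.

The space $\calM_3(2)$ is birationally, and equivariantly, the moduli space of marked del Pezzo surfaces of degree 2 \cite[Chapter IX]{DO}. So $\calM_3(2)/G$ parametrizes these surfaces with a conic bundle and with components of $6-k$ singular fibers, partitioned according to $\nu$. Such a surface is a divisor $s^2Q_0+2stQ_1+t^2Q_2=0$ in $\bbP^1\times\bbP^2$, and its quartic curve is $C:Q_1^2=Q_0Q_2$. It is given by the net $\langle Q_0,Q_1,Q_2\rangle$ and a conic $K$ in the plane of this net.

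Let $\Delta$ be the discriminant cubic of the net. Let $\pi:\Gamma\to\Delta$ be the \'etale double cover formed by the lines of the singular conics, and let $\eta\in\Pic(\Delta)[2]$ be its class. The curve $\Gamma$ is the Jacobian cubic of the apolar net in the dual plane. Thus a point of $\calM_3(2)/G$ consists of a point of $\calB_\nu$, with image divisor $D$ on $\Delta$, and a conic $K$ through $D$.

\emph{Step 1: the Jacobian.} The tangent lines of $K$ are pencils of conics, and their base points form a $g^1_4$ on $C$. The singular members of these pencils form the double cover $T\to\Delta$ given by $y^2=K$, $y\in\calO_\Delta(1)$. The trigonal construction \cite{R1} gives $J(C)=\Prym(T\times_\Delta\Gamma/T)$. Let $p:T'\to\Delta$ be the third intermediate double cover. It is given by $y^2=K$, with $y\in\calL=\calO_\Delta(1)\otimes\eta$. Pull-back to $T\times_\Delta\Gamma$ is an isogeny from $\Prym(T'/\Delta)$ to $J(C)$, with kernel generated by $p^*\eta$. So
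$$J(C)\cong\Prym(T'/\Delta)/\langle p^*\eta\rangle .$$

\emph{Step 2: spectral curves.} The norm of $\calO_\Gamma(1)$ is $\calO_\Delta(1)$, since the lines of $\Gamma$ through a point belong to the pencil of conics through this point. Thus $\calV=\pi_*\calO_\Gamma(-1)$ is the stable bundle of rank 2 with determinant $\calL^{-1}$. The bundle $\End_0\calV$ is the sum of the three line bundles of order two.

By \cite{BNR}, a general $\phi\in H^0(\End_0\calV\otimes\calL)$ defines, and is determined by, the equation $K=-\det\phi$ and a point of $\Prym(T'/\Delta)$. Both sides have dimension 9, so this correspondence is birational. The map $\phi\mapsto-\phi$ induces $-1$ on the Prym variety. Translation by $p^*\eta$ corresponds to conjugation $\iota$ by the isomorphism $\calV\cong\calV\otimes\eta$. Hence the general fiber of $\calK/G$ over $\calB_\nu$ is $\bbP(Z)/\iota$, where $Z$ is an irreducible cone of dimension $k+3$. It is the closure of the set of $\phi$ which are nilpotent at the points of $D$ and whose determinant has simple zeros.

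\emph{Step 3: linearization.} For $\ell=(\ell_x)\in P=\prod_{x\in D}\bbP(\calV_x)$, let $\calH_\ell$ be the space of $\phi$ with $\phi(\ell_x)=0$ for all $x$. By Riemann--Roch and Serre duality, $\dim\calH_\ell=2k-3+j$. Here $j$ is the dimension of the space of $\psi\in H^0(\End_0\calV\otimes\calL^{-1}(D))$ which preserve all $\ell_x$.

If $k=3$, then $j=0$, because $\calL^{-1}(D)$ is general of degree 0. If $k=2$, the sections $\psi$ form a 3-dimensional space. A non-zero one vanishes at no $x\in D$, because $\calL^{-1}(D-x)$ is general of degree 0. So it preserves only finitely many $\ell$. The locus in $P$ with a given $j\ge1$ has therefore dimension at most $3-j$, and it accounts for at most $4<\dim Z$ parameters for $\phi$. In both cases $Z$ is birational to the vector bundle $\calH$ over the open set $j=0$ of $P$.

Each $\calV_x$ is the sum of two eigenlines for $\iota$, one of which is distinguished by the chosen point of $\Gamma$. Hence $P$ is birational over $\bbC(\calB_\nu)$ to a vector space on which $\iota$ acts by $-1$. So $P/\iota$ is rational over this field. The involution acts linearly on $\calH$, and the center of $\GL_3$ acts on $\calH$, through $\calL=\det\calV^{-1}$, with weight $\pm2$. Thus $\bbP(\calH)/\iota$ is a Severi--Brauer variety of class $\pm\omega$ over $P/\iota$. Lemma \ref{nets} finishes the proof.
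\end{proof}

Let $I\subset\bbP^4$ be the Igusa quartic \cite[Chapter 10]{D}. It is the quotient of $\bbP^3$ by $(\bbZ/2)^4$, with a compatible action of $\Sp_4(\bbF_2)$. It has 15 ordinary double lines, and the quotient map is \'etale outside them. Its tangent hyperplane sections are the Kummer quartics. A general plane quartic is a section of a Kummer quartic \cite{V}, so it is a plane section of $I$.

For a general plane section $C$, the induced cover is connected and defines a 4-dimensional subspace $N\subset H^1(C,\bbF_2)=H_1(C,\bbF_2)$. The monodromy fixes $N$ pointwise. The intersection form on $N$ is $\Sp_4(\bbF_2)$-invariant, and it is non-zero since $\dim N>3$. So it is non-degenerate.

\begin{proposition}\label{igusa}
The space $\calC_{2A_2+A_1}$ is unirational.
\end{proposition}

\begin{proof}
The monodromy of the plane sections lies in $\Sp(N^\perp)=W(A_2)$. Three general points of $I$ determine a section $C$ and a divisor $D$ of degree 3 on it. The point $4D-3K_C$ of $J(C)$ defines a dominant map $(\bbP^3)^3\dashrightarrow\calK/W(A_2)$. Now use \eqref{kum}.
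\end{proof}

\section{Borcherds products}

Write the vectors of $L=\langle1\rangle\oplus\bbE$ as $(n,x)$. For $t\in\Sigma$, let $H_t$ (resp.\ $H'_t$) be the reduced divisor in $\calD$ defined by the vectors of norm $-2$ (resp.\ $-1$) with $x\equiv t\bmod 2$. Every vector of norm $-2$ or $-1$ occurs for some $t$. Since $L$ is unimodular, the mirrors of reflections in $\Gamma_G$ form the divisors $H'_t$ for all $t$, and $H_t$ for $\sigma_t\in G$.

We use the following modular forms.
\begin{itemize}
\item[(i)] There is a cusp form $\Psi$ of weight 5 with divisor $\sum H'_t$. It is invariant under the stable orthogonal group of $L_{ev}\cong U^{\oplus2}\oplus D_7$ (Gritsenko \cite[Theorem 3.2]{G}).
\item[(ii)] Let $V\subset A$ be a 5-dimensional subspace on which the bilinear form vanishes and $q\neq0$. There is a form $F_V$ of weight 4 for $\Gamma_{\{1\}}$ with divisor $\sum_{t\in V\cap\Sigma}(H_t+2H'_t)$.
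\end{itemize}
To obtain (ii), take the form of Kond\=o \cite{K} on the period domain of $U\oplus\bbE(2)$. It has weight 4, and it has simple zeros exactly on the hyperplanes of the vectors $(a,b,x/2)$ with $4ab+x^2=-2$ and $x\bmod 2\in V$. Restrict it to the orthogonal complement $L(2)$ of $(1,-1,0)$. Such a vector gives the vector $(a+b,x)\in L$, of norm $(a-b)^2-2$. The cases $a=b$ and $a-b=\pm1$ yield the stated divisor.

For a function $c:\Sigma\to\bbQ$, put $|c|=\sum c_t$ and $\hat c_s=\sum_{t\in\Sigma}(-1)^{s\cdot t}c_t$ for $s\in\Sigma$.

\begin{lemma}\label{product}
Let $b=\frac14(\hat c-8c)+\frac1{20}(16-|c|)$. For some $m>0$ there is a meromorphic modular form of weight $4m$ for $\Gamma_{\{1\}}$ with divisor $m\sum(c_tH_t+b_tH'_t)$.
\end{lemma}

\begin{proof}
The sum $\sum_{t\in\Sigma}(-1)^{t\cdot u}$ equals $496$ for $u=0$ and $-16(-1)^{q(u)}$ otherwise. It follows that $\hat{\hat c}=512c-16\hat c$. So the transform has eigenvalues $16$ and $-32$, and its trace shows that their multiplicities are 341 and 155.

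The group $\Or(A)$ has rank three on $\Sigma$. Hence the first eigenspace is the sum of the constants and one irreducible module. It contains the characteristic functions of the 16-element sets $V\cap\Sigma$, so they span it. For $c$ in this space, (ii) shows that $\sum c_t(H_t+2H'_t)$ is, up to a common multiple, the divisor of a form of weight $|c|/4$.

Let $c$ be integral with $\hat c=-32c$, and extend it by zero to $A$. By Parseval's identity its Fourier transform on all of $A$ equals $-32c$. Therefore $\eta(\tau)^{-12}c$ is modular of weight $-6$ for the Weil representation of $A$. Let $(\theta_0,\theta_1)$ be the theta series of the lattice $\langle2\rangle$, and put $z=e^{2\pi i\tau}$. Its Serre derivative
$$\Bigl(E_2(\tau)-24z\frac{d}{dz}\Bigr)(\theta_0,\theta_1)=(1+\cdots,\ -10z^{1/4}+\cdots)$$
has weight $5/2$. The tensor product of these two forms has weight $-7/2$ for the Weil representation of $L(2)$. Its polar terms are $c_tz^{-1/2}$ in the component $(0,t)$ and $-10c_tz^{-1/4}$ in the component $(1,t)$. Its zero component vanishes. By \cite[Theorem 13.3]{B}, its Borcherds product has weight 0 and divisor $\sum c_t(H_t-10H'_t)$.

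On both eigenspaces the coefficient of $H'_t$ is $\frac14(\hat c_t-8c_t)$ and the weight is $|c|/4$. It remains to multiply by the appropriate power of $\Psi$.
\end{proof}

\begin{proposition}\label{kodaira}
The Kodaira dimension of $\calC/G$ is non-negative if $G$ is generated by transvections in mutually orthogonal vectors, or if $G\subset W(A_2+2A_1)$.
\end{proposition}

\begin{proof}
We first find a holomorphic form $F$ of weight $4m$ which vanishes to order at least $m$ on $H_t$ whenever $\sigma_t\in G$. In the first case all these $t$ lie in one subspace $V$, and we take $F_V$.

In the second case let $G=W(A_2+2A_1)$. Write $A=\Pi\oplus A'$, where $\Pi$ is the anisotropic plane of $A_2$. The transvections of $G$ are those in the non-zero vectors of $\Pi$ and in two orthogonal vectors $r_1,r_2\in A'$. There are 15 subspaces $V'\subset A'$ of dimension 4 which contain $r_1,r_2$ and on which the bilinear form vanishes. For such a $V'$ put $V_0=\ker(q|_{V'})$. Since $A'$ is of minus type, the plane $V_0^\perp/V_0$, formed in $A'$, is anisotropic.

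Let $c$ be the characteristic function of $(\Pi\cup V')\cap\Sigma$. Then $|c|=11$ and $b=\frac14(\hat c-8c+1)$. Let $s=(u,w)\in\Sigma$. If $u\ne0$, then $q(w)=0$, and we find $b_s=2$ for $w\in V_0\setminus0$ and $b_s=0$ otherwise. If $u=0$, we find $b_s=-1$ for $w\in V_0^\perp\setminus V'$ and $b_s=1$ otherwise.

Suppose that the value $-1$ occurs at $w$. Then $w\cdot r_1=w\cdot r_2=1$, and $V_0/\langle r_1+r_2\rangle$ is a totally singular plane in the non-degenerate 4-dimensional space $\langle r_1,r_2,w\rangle^\perp/\langle r_1+r_2\rangle$. There are at most six such planes. Since $6<15/2$, the average of $b$ over all $V'$ is non-negative. Lemma \ref{product}, applied to the average of $c$, gives $F$.

After taking a power and the product of the translates by $G$, we may assume that $m$ is even and that $\Psi^mF$ is a form for $\Gamma_G$ with trivial character. It has weight $9m$ and vanishes to order at least $m$ on all mirrors.

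The boundary divisors of a toroidal compactification correspond to Eichler transvections
$$x\mapsto x+(x\cdot e)a-(x\cdot a)e-\tfrac12a^2(x\cdot e)e$$
in $\Gamma_G$, with $e\in L$ primitive and isotropic. Integrality forces $a\in L_{ev}+\bbQ e$. So these transformations lie in the stable group of $L_{ev}$ and fix $\Psi$. Hence the order of $\Psi$ along each boundary divisor is a positive integer.

Since $\dim\calD=9$ and $-1\in\Gamma_G$, there is a toroidal compactification with canonical singularities and without branch divisors in the boundary, and the interior branch divisors come from reflections (\cite[\S2]{GHS}, completed in the appendix of \cite{Ma}). Therefore $\Psi^mF$ defines a non-zero $m$-canonical form on a smooth projective model of \eqref{period}.
\end{proof}

\section{Curves of genus four}

It remains to treat $R=2A_2$. Let $\Pi$ be a non-degenerate plane in the symplectic space $\bbF_2^8$, and put $G=\Sp(\Pi)\subset\Sp_8(\bbF_2)$.

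\begin{lemma}\label{genus4}
There is a dominant rational map $\calM_4(2)/G\dashrightarrow\calC_{2A_2}$.
\end{lemma}

\begin{proof}
Let $T\subset\bbP^1\times\bbP^1$ be a general curve of genus 4, and let $K$ be the conic cut out by a tritangent plane. Let $X$ be the K3 surface obtained from the double cover branched along $T+K$. A ruling defines an elliptic fibration $f$ on $X$, with section $K$ and three fibers of type $I_4$. Its curve of points of order two is $T$. As $T$ is irreducible, the sublattice $M=U\oplus A_3^{\oplus3}$ of $\Pic(X)$ is primitive. It is spanned over $\bbQ$ by the two rulings and the nine exceptional curves, so it does not depend on the ruling.

Let $\Lambda=M^\perp\subset H^2(X,\bbZ)$. Its discriminant form is the orthogonal sum of three cyclic groups of order 4 with generators of norm $3/4$. So $\Lambda+2\Lambda^*$ is odd and unimodular of signature $(2,9)$, and we identify it with $L$. Then
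$$A=L_{ev}/2L=\Pi_0\oplus A',\qquad A'=\Lambda/2L,$$
where $\Pi_0$, the even part of $2\Lambda^*/2L$, is an anisotropic plane.

We claim that $A'\cong H^1(T,\bbF_2)$ as modules over the fundamental group $\pi$ of the space of equations of the pairs $(T,K)$. The group $\pi$ acts on $H^1(T,\bbF_2)$ through the full stabilizer $\Or_8^-(\bbF_2)$ of an odd theta characteristic. Its action on $M$ has solvable image. So the kernel $\pi'$ of the latter action is still absolutely irreducible on $H^1(T,\bbF_2)$.

The direct image of the constant sheaf $\bbF_2$ under $T\to\bbP^1$ is $\bbF_2\oplus j_*j^*R^1f_*\bbF_2$, where $j$ is the inclusion of the regular values of $f$. Hence $H^1(T,\bbF_2)$ is a quotient of $H^1(R^1f_*\bbF_2)$. By the Leray spectral sequence it is a composition factor of the $\pi'$-module $H^2(X,\bbF_2)$. The composition factors of this module are those of $M/2M\oplus L/2L$. They are trivial, apart from those of the 8-dimensional module $A'$. So $A'\cong H^1(T,\bbF_2)$ over $\pi'$. The isomorphism is unique, hence it commutes with $\pi$. It also respects the unique invariant non-degenerate quadratic form. This proves the claim.

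Choose an odd quadratic form on $\bbF_2^8$ for which $\Pi$ is anisotropic. It is $G$-invariant, so it selects a tritangent plane over $\calM_4(2)/G$. By the claim, the monodromy on $A$ lies in $\Or(\Pi_0)\times\Or(\Pi)=W(2A_2)$. We obtain a period map to $\Gamma_{W(2A_2)}\backslash\calD$. The surface $X$ with its elliptic fibration determines $T$. By the Torelli theorem, the fibers of the period map are countable. Both varieties have dimension 9, so the map is dominant.
\end{proof}

\begin{proposition}\label{uniruled}
The spaces $\calM_4(2)/G$ and $\calC_{2A_2}$ are uniruled.
\end{proposition}

\begin{proof}
Let $\overline\calM$ be the normalization of $\overline\calM_4$ in the function field of $\calM_4(2)$. It has quotient singularities. The class $\delta_0$ pulls back to $2\sum D_v$, where the irreducible divisors $D_v$ are indexed by the 255 vanishing cycles $v\in\bbF_2^8\setminus0$. Put
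$$D'=\sum_{v\in\Pi}D_v,\qquad D''=\sum_{v\in\Pi^\perp}D_v .$$
By the formula of Harris and Mumford \cite{HM} and the Hurwitz formula, the canonical class of $\overline\calM/G$ pulls back to
$$\kappa=13\lambda-\tfrac32\delta_0-D'+(\text{divisors over }\delta_1,\delta_2).$$
We construct two curve classes $\gamma_1,\gamma_2$. They lie over pencils of irreducible stable curves with $\lambda=4$ and $\delta_0=34$, and we normalize them to have degree one over these pencils. Then $\kappa\cdot\gamma_i=1-D'\cdot\gamma_i$.

Let $\gamma_1$ be the full preimage of a general pencil of curves of bidegree $(3,3)$ on a quadric. By symmetry $D_v\cdot\gamma_1=17/255$. So
$$\kappa\cdot\gamma_1=\tfrac45,\qquad D''\cdot\gamma_1=\tfrac{21}5 .$$

For $\gamma_2$, take a general pencil of plane sections $C$ of a general hyperplane section of the Igusa quartic. This surface is a quartic with 15 nodes. The pencil has $\lambda=4$ and $\delta_0=36$. Fifteen of its members pass through a node and count twice, and six are simply tangent. Glue two of the base points. Since they are sections of self-intersection $-1$, we get a pencil of genus 4 with $\lambda=4$ and $\delta_0=34$. Such pencils cover a dense subset of the divisor $\delta_0$.

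Let $v$ be the vanishing cycle of the new node, so that $v^\perp/v=H_1(C,\bbF_2)$. Let $\gamma_2$ consist of all level structures for which $v\in\Pi^\perp$ and $\Pi$ maps onto the plane $N^\perp\subset H_1(C,\bbF_2)$. These conditions are preserved by monodromy. The new node contributes $-1$ to $D''\cdot\gamma_2$, and all other nodes contribute non-negatively.

At each of the six tangent members, the cover which defines $N$ is unramified. So the vanishing cycle $u$ of this member maps to $N^\perp$. The plane $N^\perp$ has four lifts to $v^\perp$, which occur equally often as $\Pi$, and two of them contain $u$. Hence $D'\cdot\gamma_2\ge6\cdot\frac12\cdot\frac12$. Therefore
$$\kappa\cdot\gamma_2\le-\tfrac12,\qquad D''\cdot\gamma_2\ge-1 .$$

The class $\gamma=\gamma_1+\frac{21}5\gamma_2$ satisfies $\kappa\cdot\gamma<0$ and $D''\cdot\gamma\ge0$. It is invariant under $\Sp(\Pi^\perp)$, so it is non-negative on each component of $D''$. It is non-negative on every other prime divisor, because for general pencils such a divisor contains no component of $\gamma_1$ or $\gamma_2$. Thus $\kappa$ is not pseudo-effective. Then neither is the canonical class of a resolution of $\overline\calM/G$, which is therefore uniruled by \cite{BDPP}. Lemma \ref{genus4} gives the second assertion.
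\end{proof}

\section{Proof of the main theorems}

We can now collect the results of the previous sections.

\begin{theorem}\label{main1}
Let $\calC_R$ be the moduli space of polarized Coble surfaces of type $R$.
\begin{itemize}
\item[(1)] If $R=kA_1$ with $0\le k\le5$, or $R=A_2+kA_1$ with $0\le k\le2$, then $\calC_R$ has non-negative Kodaira dimension. In all other cases it is uniruled.
\item[(2)] The space $\calC_{A_3}$ is not unirational.
\item[(3)] The space $\calC_R$ is unirational for $R=2A_2+A_1$, $2A_2+2A_1$, $3A_2$, $3A_2+A_1$, $A_3+2A_2$.
\item[(4)] The space $\calC_R$ is rational for the $71$ types which are different from $2A_2$ and from those named in \textup{(1)--(3)}.
\end{itemize}
\end{theorem}

\begin{proof}
The first part of (1) is Proposition \ref{kodaira}, and (2) is contained in Proposition \ref{typeD}. The diagrams in (3) contain $2A_2+A_1$, so (3) follows from Proposition \ref{igusa}.

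For (4) we go through Lemma \ref{types}. Case (a) is Proposition \ref{typeE}. Case (b) is Proposition \ref{typeD}, except for $A_3$, $A_3+2A_2$ and $A_3+A_5$. The first two are excluded, and the last is $R(6,4)$. In case (c) we apply Proposition \ref{typeA} if $\mu_1\ge6$. If $\mu_1=5$ or $4$, the type occurs in (a) or (b). If $\mu_1\le3$, the only type not excluded is $A_2+3A_1$, which is treated in Proposition \ref{higgs}. In case (d), the first five partitions are covered by \eqref{young} and Proposition \ref{webs}. The partition $(3,3,3,1)$ is excluded, and Proposition \ref{higgs} covers the other four.

The second part of (1) now follows from (3), (4) and Propositions \ref{typeD} and \ref{uniruled}.
\end{proof}

\begin{theorem}\label{main2}
Let $\calN/W'_J$ be a moduli space of numerically polarized nodal Enriques surfaces, and let $R$ be the type of $J$. If $R=kA_1$ with $k\ge0$, $R=A_2$ or $R=A_2+A_1$, its Kodaira dimension is non-negative. In all other cases it is unirational. It is rational if the roots of $J$ are linearly independent in $r^\perp/r$ and $R+A_1$ is one of the $71$ types of Theorem \ref{main1}(4).
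\end{theorem}

\begin{proof}
By Proposition \ref{coble}, $\calN/W'_J$ is the quotient of $\calC$ by the transvections in $r$ and in the roots of $J$. For $R=kA_1$ we apply Proposition \ref{kodaira}. If the roots are independent in $r^\perp/r$ and $R+A_1$ is one of the 87 types, then $\calN/W'_J\sim\calC_{R+A_1}$ by Witt's theorem. This gives the last assertion.

The roots are independent when $R$ is $A_2$, $A_2+A_1$, $A_2+2A_1$, $2A_2$ or $A_3$. Indeed, a relation would lie in the radical of $R$ modulo 2, so it would involve at most two roots. But $T_{2,4,6}$ has no isolated vertex and no two vertices with the same neighbors. By Theorem \ref{main1}, the first two of these types give non-negative Kodaira dimension, and the last three give unirational spaces. Every remaining diagram contains one of the last three.
\end{proof}

\begin{thebibliography}{BDPP}

\bibitem[A]{A} D. Allcock, \emph{Congruence subgroups and Enriques surface automorphisms}, arXiv:1601.00103.

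\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan, S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989).

\bibitem[BF]{BF} G. Bini, C. Fontanari, \emph{Moduli of curves and spin structures via algebraic geometry}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem[B]{B} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998).

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[BS]{BS} N. Bruin, E. C. Sert\"oz, \emph{Prym varieties of genus four curves}, arXiv:1808.07881.

\bibitem[CaD]{CaD} S. Cantat, I. Dolgachev, \emph{Rational surfaces with a large group of automorphisms}, J. Amer. Math. Soc. 25 (2012).

\bibitem[Cas]{Cas} G. Casnati, \emph{The moduli space of Enriques surfaces with a polarization of degree 4 is rational}, Geom. Dedicata 106 (2004).

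\bibitem[CE]{CE} G. Casnati, T. Ekedahl, \emph{Covers of algebraic varieties I}, J. Algebraic Geom. 5 (1996).

\bibitem[Cat]{Cat} F. Catanese, \emph{On the rationality of certain moduli spaces related to curves of genus 4}, Lecture Notes in Math. 1008, Springer, 1983.

\bibitem[Ch]{Ch} C. Chevalley, \emph{On algebraic group varieties}, J. Math. Soc. Japan 6 (1954).

\bibitem[CDGK]{CDGK} C. Ciliberto, T. Dedieu, C. Galati, A. L. Knutsen, \emph{Irreducible unirational and uniruled components of moduli spaces of polarized Enriques surfaces}, arXiv:1809.10569.

\bibitem[C1]{C1} A. Coble, \emph{The ten nodes of the rational sextic and of the Cayley symmetroid}, Amer. J. Math. 41 (1919).

\bibitem[C2]{C2} A. Coble, \emph{Algebraic geometry and theta functions}, Amer. Math. Soc., 1929.

\bibitem[Cos]{Cos} F. Cossec, \emph{Reye congruences}, Trans. Amer. Math. Soc. 280 (1983).

\bibitem[CD]{CD} F. Cossec, I. Dolgachev, \emph{On automorphisms of nodal Enriques surfaces}, Bull. Amer. Math. Soc. 12 (1985).

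\bibitem[D]{D} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge Univ. Press, 2012.

\bibitem[DK]{DK} I. Dolgachev, S. Kond\=o, \emph{The rationality of the moduli spaces of Coble surfaces and of nodal Enriques surfaces}, Izv. Math. 77 (2013), 509--524.

\bibitem[DK2]{DK2} I. Dolgachev, S. Kond\=o, \emph{Enriques surfaces II}, Springer, 2025.

\bibitem[DO]{DO} I. Dolgachev, D. Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque 165 (1988).

\bibitem[DH]{DH} M. Dutour Sikiri\'c, K. Hulek, \emph{Moduli of polarized Enriques surfaces -- computational aspects}, arXiv:2302.01679.

\bibitem[G]{G} V. Gritsenko, \emph{Reflective modular forms in algebraic geometry}, arXiv:1005.3753.

\bibitem[GH]{GH} V. Gritsenko, K. Hulek, \emph{Moduli of polarized Enriques surfaces}, arXiv:1502.02723.

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{The Kodaira dimension of the moduli of K3 surfaces}, Invent. Math. 169 (2007).

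\bibitem[HM]{HM} J. Harris, D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

\bibitem[K]{K} S. Kond\=o, \emph{The moduli space of Enriques surfaces and Borcherds products}, J. Algebraic Geom. 11 (2002).

\bibitem[Ma]{Ma} S. Ma, \emph{On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. 212 (2018).

\bibitem[R1]{R1} S. Recillas, \emph{Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves}, Bol. Soc. Mat. Mexicana 19 (1974).

\bibitem[R2]{R2} S. Recillas, \emph{Symmetric cubic surfaces and curves of genus 3 and 4}, Boll. Un. Mat. Ital. B (7) 7 (1993).

\bibitem[V]{V} A. Verra, \emph{The fibre of the Prym map in genus three}, Math. Ann. 276 (1987).

\end{thebibliography}

\end{document}
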